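\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\di}{\partial}

\begin{document}
\title[Explicit charts on manifolds of holomorphic mappings]
{Explicit charts on manifolds of holomorphic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Forstneri\v c's theorem that the holomorphic maps of a
H\"older, Sobolev or $\cC^\infty$ class from a strongly pseudoconvex domain to a
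complex manifold form an infinite dimensional complex manifold. One explicit
function defines a Stein neighborhood of the graph, and a linear projection
gives the chart. No sprays and no boundary estimates for $\bar\partial$ are
needed, and the proof applies to every $\cC^1$ domain whose closure is a Stein
compact. We also recover the tubular neighborhood theorem on which the original
proof was based.
\end{abstract}
\maketitle

\section{Introduction}
Holomorphic maps from a bounded domain to $\C^m$ with prescribed boundary
regularity form a topological vector space. When $\C^m$ is replaced by a complex
manifold, one expects them to form a manifold modeled on such spaces.
Forstneri\v c \cite[Theorem 1.1]{F07} confirmed this for strongly pseudoconvex
domains (whose boundaries are understood to be of class $\cC^2$).
In \S 2 and \S 3 we give a short proof of his theorem.

\begin{theorem}\label{main}
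Let $S$ be a Stein manifold, $D\Subset S$ a strongly pseudoconvex domain, and
$Y$ a complex manifold of dimension $m$. Let $L(D,Y)$ be one of the following
spaces of maps $\bar D\to Y$ that are holomorphic in $D$:
\begin{itemize}
\item[(i)] $\cA^{k,\alpha}(D,Y)$, the maps of H\"older class $\cC^{k,\alpha}$,
for an integer $k\ge0$ and $0\le\alpha<1$;
\item[(ii)] $\cA^\infty(D,Y)$, the maps of class $\cC^\infty$;
\item[(iii)] $L^{k,p}_\cO(D,Y)$, the maps of Sobolev class $L^{k,p}$, for an
integer $k\ge 1$ and $p\ge1$ with $kp>\dim_\R D$.
\end{itemize}
Then $L(D,Y)$ is a complex manifold, modeled on Banach spaces in cases {\rm (i)}
and {\rm (iii)} (on Hilbert spaces when $p=2$) and on Fr\'echet spaces in case
{\rm (ii)}. Its tangent space at $f$ consists of the sections of $f^*TY$ of
class $L$. It is isomorphic to $L(D,\C^m)$ when $D$ is contractible or one
dimensional.
\end{theorem}

For smooth maps, results of this type are classical (see Palais \cite{Palais}),
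and Lempert \cite{Lempert} showed that the mapping space is a complex manifold
when the target is. The spaces $\cA^{k,0}(D,Y)$ were first treated by Drinovec
Drnov\v sek and Forstneri\v c \cite{DF}. In \cite{F07}, and again in the recent
extension to Zygmund classes \cite{F26}, the charts come from the following
tubular neighborhood theorem \cite[Theorem 1.2]{F07}. We do not need it for
Theorem \ref{main}, but our method gives a short proof of it as well (\S 4).

\begin{theorem}\label{tube}
Let $D\Subset S$ be as in Theorem \ref{main}, let $h\colon X\to S$ be a
holomorphic submersion, and let $f\colon\bar D\to X$ be a continuous section of
$h$, holomorphic in $D$. Then there are a holomorphic vector bundle
$\pi\colon E\to U$ over a neighborhood of $\bar D$ and a biholomorphic map
$\Theta$ from a neighborhood of $f(\bar D)$ onto an open subset of $E$, with
$\pi\circ\Theta=h$, such that $f(\bar D)$ has a basis of open Stein
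neighborhoods $\Omega$ whose images $\Theta(\Omega)$ have convex fibers.
\end{theorem}

The proof in \cite{F07} starts from a dominating spray, constructed in \cite{DF}
by an induction over convex bumps, and carries it across $bD$ by a second such
induction. Each step uses a nonlinear splitting lemma, which rests on sup-norm
estimates for $\bar\di$. Also needed are Theorem B, an approximation theorem
and, for the last assertion of Theorem \ref{main}, an Oka principle, all for
vector bundles that are merely continuous at $bD$.

Our proof of Theorem \ref{main} uses none of this. It requires only the
following property, which every strongly pseudoconvex domain $D\Subset S$ has:
\begin{itemize}
\item[$(*)$] $D$ is a relatively compact domain with $\cC^1$ boundary in a Stein
manifold $S$, and $\bar D$ has a basis of open Stein neighborhoods.
\end{itemize}

\begin{proposition}\label{nbd}
Assume $(*)$. Let $h\colon X\to S$ be a holomorphic submersion and
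$f\colon \bar D\to X$ a continuous section, holomorphic in $D$. Then $f(\bar D)$
has a basis of open Stein neighborhoods in $X$. If $h\colon X\to S$ is a
holomorphic vector bundle, they can be chosen with convex fibers.
\end{proposition}

The closest earlier work is that of Poletsky. For $X=S\times Y$, the first
assertion of Proposition \ref{nbd} is a case of \cite[Theorem 3.1]{Poletsky}.
We do not quote his theorem, but we use his key observation: the distances to
local $\delta$-approximants of $f$, cut off at the scale $\delta$, are
comparable uniformly in $\delta$. Poletsky proves a fusion theorem for
plurisubharmonic functions and applies it twice, to get an exhaustion function
and to get a strongly plurisubharmonic one. (A construction with two such
functions is also mentioned without proof in \cite[\S 1]{F07}, where it is
attributed to the referee.) We replace all this by the single smooth function
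\begin{equation}\label{rho}
   \rho=e^{\kappa\sigma}\sum_j\chi_j^2\,\bigl(\delta^2+|y_j-g_j|^2\bigr).
\end{equation}
Here $y_j$ are local fiber coordinates, $g_j$ are the local approximants,
$\chi_j$ are cut-off functions on $S$, and $\sigma$ is strongly plurisubharmonic
on $S$. Summing with squared cut-offs is a device of Demailly
\cite[\S 3]{Demailly}. Completing a square shows that $\rho$ is strongly
plurisubharmonic, and convexity along the fibers of a vector bundle can be read
off the formula.

The paper \cite{Poletsky} goes on to construct sprays, but does not treat
Theorems \ref{main} and \ref{tube}. Our second simplification is to bypass
sprays. We split off the vertical tangent bundle on the open Stein neighborhood
\emph{before} pulling it back by $f$, so that no theory of bundles with boundary
values is needed. The resulting chart is the holomorphic counterpart of the
familiar one given by orthogonal projection to the tangent spaces of a
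submanifold of $\R^N$.

Apart from calculus and the Sobolev embedding theorem, we use the following
classical results.
\begin{itemize}
\item[(A)] A complex manifold is Stein if and only if it has a smooth strongly
plurisubharmonic exhaustion function (Grauert; see
\cite[Theorem 5.2.10]{Hor}).
\item[(B)] A Stein manifold $\Omega$ embeds as a closed complex submanifold of
some $\C^N$ \cite[Theorem 5.3.9]{Hor}. By Cartan's Theorem B, every holomorphic
subbundle of $\Omega\times\C^N$ has a holomorphic complement
\cite[Chapter 2]{Fbook}.
\item[(C)] A topologically trivial holomorphic vector bundle on a Stein manifold
is holomorphically trivial (Grauert; see \cite[Theorem 5.3.1]{Fbook}).
\item[(D)] If $D$ is a relatively compact strongly pseudoconvex domain in a
Stein manifold, every continuous function $\bar D\to\C$ that is holomorphic in
$D$ is a uniform limit of functions holomorphic near $\bar D$ (Henkin, Kerzman,
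Lieb; see \cite[Theorem 2.9.2]{HL} and \cite[Theorem 24]{FFW}).
\end{itemize}
The manifold structure requires only (A) and (B). We use (C) for the last
sentence of Theorem \ref{main}, and (D) only for Theorem \ref{tube}.

\section{Charts on spaces of holomorphic maps}
We define the spaces as in \cite[\S 2]{F07}. For a bounded Lipschitz domain
$G\subset\C^n$, let $L(G)$ be the space of holomorphic functions on $G$ of the
chosen class: $\cC^{k,\alpha}(\bar G)$, $\cC^\infty(\bar G)$, or $L^{k,p}(G)$
with $kp>2n$. It embeds continuously in $\cC(\bar G)$. Given a continuous map
$f\colon\bar D\to Y$, cover $\bar D$ by finitely many small coordinate
neighborhoods $U_j$ such that $G_j=D\cap U_j$ is Lipschitz and $f(\bar G_j)$
lies in a chart of $Y$. Then $f\in L(D,Y)$ means that the components of each
$f|_{G_j}$ belong to $L(G_j)$, and nearness to $f$ is measured by these
components. The choices are immaterial, and the topology is at least as fine as
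that of uniform convergence.

For a holomorphic submersion $h\colon X\to S$ we write $V=\ker dh$ for the
vertical tangent bundle, $m$ for its rank, and $L_h(D,X)\subset L(D,X)$ for the
subspace of sections. Theorem \ref{main} is the case $X=S\times Y$ of the
following result.

\begin{theorem}\label{sections}
Assume $(*)$. Then $L_h(D,X)$ is a complex Banach, Hilbert or Fr\'echet
manifold, according to the class $L$. Its tangent space at $f$ is the space of
sections of $f^*V$ of class $L$, which is isomorphic to $L(D,\C^m)$ when $D$ is
contractible or one dimensional.
\end{theorem}

We need a standard fact about composition, whose proof we include for
completeness.

\begin{lemma}\label{comp}
Let $Z$ and $Z'$ be complex manifolds.
\begin{itemize}
\item[(a)] A holomorphic map $Z\to Z'$ induces a continuous map
$L(D,Z)\to L(D,Z')$.
\item[(b)] If $a\in L(D,Z)$, $O\subset Z\times\C^N$ is open and
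$\Phi\colon O\to\C^{N'}$ is holomorphic, then $\xi\mapsto\Phi(a,\xi)$ is a
holomorphic map from the open set
$\{\xi\in L(D,\C^N):(a,\xi)(\bar D)\subset O\}$ to $L(D,\C^{N'})$.
\end{itemize}
\end{lemma}

\begin{proof}
Near a given map, both claims can be checked in coordinates on the pieces
$G=G_j$ of a fine cover. So let $\Phi$ be a holomorphic function on an open set
$O\subset\C^d$. It suffices to show that $u\mapsto\Phi(u)$ is holomorphic from
$\{u\in L(G)^d: u(\bar G)\subset O\}$ to $L(G)$. The class $\cA^\infty$ is
handled by treating every $\cA^{k,0}$, so we assume that $L(G)$ is a Banach
space.

If $u$ stays bounded in $L(G)^d$ and has values in a fixed compact subset of
$O$, then $\Phi(u)$ stays bounded in $L(G)$. Indeed, a derivative of $\Phi(u)$
of order at most $k$ is a sum of terms
\[
  (\di^\gamma\Phi)(u)\,\di^{\beta_1}u_{i_1}\cdots\di^{\beta_r}u_{i_r},
  \qquad |\beta_\nu|\ge1,\quad |\beta_1|+\dots+|\beta_r|\le k .
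\]
In the H\"older case each factor is bounded in $\cC^{0,\alpha}$. In the Sobolev
case $\di^\beta u$ is bounded in $L^{kp/|\beta|}$, by the embedding theorem and
$kp>2n$, and H\"older's inequality bounds the product in $L^p$.

In particular, multiplication in $L(G)$ is bounded. By Taylor's formula,
\[
   \Phi(w+v)-\Phi(w)-d\Phi(w)v=\sum_{i,j} R_{ij}(w,v)\,v_iv_j
\]
with $R_{ij}$ holomorphic near $O\times\{0\}$. Applying the preceding paragraph
to $d\Phi$ and $R_{ij}$, we see that $v\mapsto d\Phi(u)v$ is a bounded complex
linear map and that $\|\Phi(u+v)-\Phi(u)-d\Phi(u)v\|\le C\|v\|^2$ for small
$v\in L(G)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
Fix $f\in L_h(D,X)$. By Proposition \ref{nbd}, which is proved in \S 3, the set
$\Sigma=f(\bar D)$ has a Stein neighborhood $\Omega$. By (B) we may regard
$\Omega$ as a submanifold of $\C^N$, so that each $V_a$ $(a\in\Omega)$ is a
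subspace of $\C^N$, and there are linear projections
\begin{equation}\label{P}
   P(a)\colon\C^N\to\C^N,\qquad P(a)^2=P(a),\quad P(a)\C^N=V_a,
\end{equation}
depending holomorphically on $a\in\Omega$. Put
\[
   \lambda(a,x)=P(a)(x-a),\qquad a,x\in\Omega .
\]
The map $(a,x)\mapsto(a,\lambda(a,x))$ sends the manifold
$\{(a,x)\in\Omega^2:h(a)=h(x)\}$ to $V|_\Omega$. It preserves $a$, and its
derivative in $x$ at $(a,a)$ is the identity of $V_a$. Thus it is locally
biholomorphic along the compact set $\{(a,a):a\in\Sigma\}$. Being injective on
this set, it maps an open neighborhood $\Delta$ of it biholomorphically onto an
open set $\Delta'\subset V|_\Omega$. Write the inverse as
$(a,v)\mapsto(a,s(a,v))$. Setting $s(a,v)=s(a,P(a)v)$ extends $s$
holomorphically to an open subset of $\Omega\times\C^N$.

The sections of $f^*V$ of class $L$ form the closed linear subspace
\[
   M_f=\{\xi\in L(D,\C^N): P(f)\xi=\xi\},
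\]
which is a Banach, Hilbert or Fr\'echet space along with $L(D,\C^N)$. Our chart
at $f$ is
\[
   \theta(g)=\lambda(f,g)=P(f)(g-f).
\]
By Lemma \ref{comp}(a) it is a homeomorphism between the open sets
\[
   \{g\in L_h(D,X):(f,g)(\bar D)\subset\Delta\}
   \quad\text{and}\quad
   \{\xi\in M_f:(f,\xi)(\bar D)\subset\Delta'\},
\]
with inverse $\xi\mapsto s(f,\xi)$. For two such charts,
\[
   \theta_2\circ\theta_1^{-1}(\xi)=\lambda_2\bigl(f_2,s_1(f_1,\xi)\bigr),
\]
and this is holomorphic in $\xi$ by Lemma \ref{comp}(b) with $a=(f_1,f_2)$.
We have obtained a holomorphic atlas. The curve $t\mapsto\theta^{-1}(t\xi)$
through $f$ has velocity $\frac{d}{dt}\big|_{t=0}s(f(z),t\xi(z))=\xi(z)$ at each
$z\in\bar D$, so the tangent space at $f$ is canonically $M_f$.

Finally, let $D$ be contractible or an open Riemann surface. Then
$\Sigma\cong\bar D$ has the homotopy type of a point or of a one dimensional
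complex, so $V|_\Sigma$ has a continuous frame. This extends to a frame on a
neighborhood of $\Sigma$, which we may take to be Stein by Proposition
\ref{nbd}. By (C), $V$ has a holomorphic frame there. Taking coefficients in
this frame is an isomorphism $M_f\to L(D,\C^m)$, by Lemma \ref{comp}(a).
\end{proof}

\section{A strongly plurisubharmonic function}
Here we prove Proposition \ref{nbd}. Let $\cL u$ denote the Levi form of $u$.
For smooth real functions $\chi$ and $v$, the product rule gives
\begin{equation}\label{square}
   e^{-v}\cL(\chi^2e^v)
   =|\chi\,\di v+2\,\di\chi|^2+\chi^2\cL v+2\chi\,\cL\chi-2|\di\chi|^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{nbd}]
Let $\Omega_0$ be an open neighborhood of $\Sigma=f(\bar D)$. Fix a smooth
strongly plurisubharmonic function $\sigma$ on $S$. Functions on $S$ will also
be viewed as functions on $X$, by composition with $h$.

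\emph{Local data.} For $a\in\bar D$, choose a holomorphic map $y$ from a
neighborhood of $f(a)$ to $\C^m$ such that $(h,y)$ is biholomorphic onto an open
subset of $S\times\C^m$. If $B$ is a small closed coordinate ball around $a$,
then $y\circ f$ is a uniform limit on $\bar D\cap B$ of maps holomorphic near
$\bar D\cap B$. This is clear for $a\in D$. For $a\in bD$, use the translates
$y\circ f(z+t\nu)$, $t\downarrow0$, where $\nu$ is the inner normal at $a$.

Select finitely many such balls $B_1,\dots,B_J$ whose interiors cover $\bar D$,
with the corresponding maps $y_j\colon X_j\to\C^m$, where $X_j$ is an open set
containing $f(\bar D\cap B_j)$. Choose smooth real functions $\chi_j$ on $S$,
supported in $B_j$, with $\sum\chi_j^2=1$ on $\bar D$, and a constant $b>0$ with
\begin{equation}\label{cutoff}
   2\chi_j\,\cL\chi_j-2|\di\chi_j|^2\ge-b\,\cL\sigma,\qquad j=1,\dots,J.
\end{equation}
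The closed sets $h^{-1}(B_j)\setminus X_j$ miss $\Sigma$, so they miss the
closure of some open set $W$ with $\Sigma\subset W\Subset\Omega_0$. Consider the
compact sets
\[
   T=\overline W\cap h^{-1}(\bar D),\qquad T_j=T\cap h^{-1}(B_j)\subset X_j,
\]
and put $d_j(x)=|y_j(x)-y_j(f(h(x)))|$ for $x\in T_j$. On the compact set
$T_i\cap T_j$, which contains $f(h(x))$ whenever it contains $x$, the map $y_i$
is a Lipschitz function of the coordinates $(h,y_j)$. Hence there is $C\ge1$
such that $d_i\le Cd_j$ on $T_i\cap T_j$ for all $i,j$. Set
\[
   \kappa=1+9C^2Jb .
\]
All these choices are made before $\delta$ is introduced.

\emph{The function.} Given $\delta>0$, choose maps $g_j$, holomorphic near
$\bar D\cap B_j$, with $|g_j-y_j\circ f|<\delta$ on $\bar D\cap B_j$. Let
\[
   q_j=\delta^2+|y_j-g_j|^2,\qquad \rho=e^{\kappa\sigma}\sum_j\chi_j^2q_j,
\]
as in \eqref{rho}, the $j$th term being $0$ outside $h^{-1}(B_j)$. Since $q_j$
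is smooth near $T_j$, the function $\rho$ is smooth near $T$.

We claim that $\cL\rho$ is positive definite at every $x\in T$. In proving this,
we let indices run over those $j$ for which $x\in T_j$; the other terms vanish
near $x$. The numbers $|y_j-g_j|$ and $d_j$ differ by at most $\delta$, so
\[
   \tfrac13(\delta^2+d_j^2)\le q_j\le3(\delta^2+d_j^2).
\]
Thus $q_i\le9C^2q_j$. Multiplying by $\chi_j^2$ and summing over $i$ and $j$ we
get
\begin{equation}\label{compare}
   \sum_i q_i\le 9C^2J\sum_j\chi_j^2q_j .
\end{equation}
Apply \eqref{square} with $\chi=\chi_j$ and $v=\kappa\sigma+\log q_j$, and
discard the first term on the right. By \eqref{cutoff}, \eqref{compare} and the
choice of $\kappa$,
\begin{align*}
   e^{-\kappa\sigma}\cL\rho
   &\ge\sum_j\chi_j^2q_j\,\cL(\kappa\sigma+\log q_j)-b\sum_jq_j\,\cL\sigma\\
   &\ge\sum_j\chi_j^2q_j\,\cL(\sigma+\log q_j).
\end{align*}
In the holomorphic coordinates $(z,w)=(h,y_j-g_j)$ the function
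$\sigma+\log q_j$ equals $\sigma(z)+\log(\delta^2+|w|^2)$, which is strongly
plurisubharmonic. This proves the claim.

\emph{The neighborhood.} As $\delta\to0$, the function $\rho$ converges
uniformly on $T$ to the continuous function
$e^{\kappa\sigma}\sum\chi_j^2d_j^2$, whose zero set is $\Sigma$. We can
therefore fix $c>0$ and $\delta>0$ such that $\rho<c$ on $\Sigma$ and $\rho>c$
on $T\cap bW$. By $(*)$ and the compactness of $\overline W$, there is a Stein
neighborhood $U$ of $\bar D$ such that $\rho$ is smooth and strongly
plurisubharmonic near $\overline W\cap h^{-1}(U)$, and $\rho>c$ on
$bW\cap h^{-1}(U)$. The open set
\[
   \Omega=\{x\in W\cap h^{-1}(U):\rho(x)<c\}
\]
satisfies $\Sigma\subset\Omega\subset\Omega_0$. Let $\psi\ge0$ be a smooth
plurisubharmonic exhaustion function on $U$. Then $\psi+1/(c-\rho)$ is strongly
plurisubharmonic on $\Omega$. For $t>0$, the set where it is at most $t$ lies in
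\[
   \{x\in\overline W\cap h^{-1}(U):\psi\le t,\ \rho\le c-1/t\},
\]
which is a compact subset of $\Omega$. By (A), $\Omega$ is Stein.

If $X$ is a vector bundle, take for $(h,y_j)$ local vector bundle
trivializations. For $z\in h(\Omega)$, the function $\rho$ is then defined and
convex on the whole fiber $h^{-1}(z)$. The convex set $h^{-1}(z)\cap\{\rho<c\}$
meets $W$ and misses $bW$. Hence it lies in $W$ and equals
$h^{-1}(z)\cap\Omega$.
\end{proof}

\section{Proof of Theorem \ref{tube}}
As in \S 2, embed a Stein neighborhood $\Omega_1$ of $\Sigma=f(\bar D)$ in
$\C^N$ and choose projections $P$ as in \eqref{P}. The matrix function
$P_f=P\circ f$ is continuous on $\bar D$ and holomorphic in $D$. We approximate
it by projections holomorphic near $\bar D$, using the Riesz projection in the
way that is customary in the $K$-theory of Banach algebras. The map
\[
   \Pi(R)=\frac1{2\pi i}\int_{|\zeta-1|=1/2}(\zeta I-R)^{-1}\,d\zeta
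\]
is holomorphic on the open set of matrices $R$ with no eigenvalue on the circle
of integration. Its values are projections, and it fixes every projection.
By (D), applied to each entry, we can approximate $P_f$ uniformly on $\bar D$ by
a matrix function $R$ holomorphic near $\bar D$. If the approximation is close,
then $Q=\Pi\circ R$ is holomorphic on a connected Stein neighborhood $U$ of
$\bar D$, and
\[
   Q^2=Q\ \text{ on }U,\qquad \|Q-P_f\|<1\ \text{ on }\bar D
\]
in the operator norm. The spaces $E_z=Q(z)\C^N$ form a holomorphic vector bundle
$\pi\colon E\to U$. For $z\in\bar D$, the inequality shows that $Q(z)$ is
injective on $V_{f(z)}=P_f(z)\C^N$ and that $P_f(z)$ is injective on $E_z$.
Hence $Q(z)\colon V_{f(z)}\to E_z$ is an isomorphism. Define
\[
   \Theta(x)=\bigl(h(x),\,Q(h(x))\,x\bigr)\in E,
   \qquad x\in\Omega_1\cap h^{-1}(U).
\]
Then $\pi\circ\Theta=h$, and the derivative of $\Theta$ along the fiber at
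$f(z)$ is the isomorphism just found. So $\Theta$ is locally biholomorphic along
$\Sigma$. It is injective on the compact set $\Sigma$, and therefore
biholomorphic on an open neighborhood $\Omega_2$ of $\Sigma$, to which we
restrict it.

Let $\Omega_0$ be any open neighborhood of $\Sigma$. Proposition \ref{nbd},
applied to the section $\Theta\circ f$ of the vector bundle $E\to U$, gives a
Stein open set $\widetilde\Omega$ with convex fibers such that
$\Theta(\Sigma)\subset\widetilde\Omega\subset\Theta(\Omega_0\cap\Omega_2)$.
Then $\Omega=\Theta^{-1}(\widetilde\Omega)\subset\Omega_0$ is the required
neighborhood. \qed

\begin{remark}
The charts in \cite{F07} are the maps $g\mapsto\Theta\circ g$. The transitions
between them and ours are $\xi\mapsto\Theta(s(f,\xi))$ and
$\eta\mapsto\lambda(f,\Theta^{-1}\circ\eta)$. Both are holomorphic by Lemma
\ref{comp}(b), since near $\bar D$ the bundle $E$ is a direct summand of a
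trivial one. The two constructions thus give the same complex structure.
\end{remark}

\section{An example and a problem}
Strong pseudoconvexity entered only through $(*)$ and, in \S 4, through (D).

\begin{example}
A bounded convex domain $D\subset\C^n$ with $\cC^1$ boundary satisfies $(*)$,
and the conclusion of (D) holds for it by dilation. Hence Theorems \ref{main}
and \ref{tube} are valid for $D$, even if $bD$ contains open pieces of real
hyperplanes.
\end{example}

\begin{problem}
Does Theorem \ref{tube}, like Theorem \ref{main}, hold under the assumption
$(*)$ alone?
\end{problem}

\end{document}
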